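\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title[Stationary configurations of $d+2$ points]{A short classification of stationary logarithmic configurations of $d+2$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dragnev's characterization of the stationary configurations of $d+2$ points on $\Sp^{d-1}$ for the logarithmic energy, in the stronger form due to Dragnev and Musin. A non-degenerate configuration has only one affine dependence up to scale. Stationarity produces another from the squares of its coefficients, so the nonzero coefficients are roots of one quadratic. This determines all distances, and hence the log-optimal configuration in every dimension. A separate direct inequality gives the optimum for even $d$ without any classification, and extends to $d+r$ points whenever $r$ divides $d$.
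\end{abstract}

\maketitle

\section{Introduction and main results}

Whyte's problem \cite{W} asks how to place points on a sphere so that the product of their distances is largest. One of the few infinite families for which the answer is known is that of $d+2$ points in $\R^d$, where it comes from a description of the critical points. The purpose of this article is to obtain that description by a short linear argument.

Let $d\geq 2$, and let $\omega_N=\{\x_1,\dots,\x_N\}$ consist of distinct points, called \emph{vertices}, on the unit sphere $\Sp^{d-1}\subset\R^d$. The segments joining them are the \emph{edges}. Put
\[
d_{i,j}:=|\x_i-\x_j|^2,\qquad P(\omega_N):=\prod_{i<j}d_{i,j},\qquad \mathcal{P}(N,d):=\max_{\omega_N}P(\omega_N).
\]
A configuration is \emph{log-optimal} if it attains this maximum, and \emph{stationary} if it is a critical point of the logarithmic energy $-\log P$ on $(\Sp^{d-1})^N$. Log-optimal configurations exist by compactness, and they are stationary.

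The regular simplex and the cross-polytope are log-optimal for $N=d+1$ and $N=2d$ respectively; see \cite{KY} and \cite{CK}. For $N=d+2$, the case $d=3$ was settled by Dragnev, Legg and Townsend \cite{DLT}. Dragnev \cite{D} proved a characterization theorem for all $d$, used it to settle $d=4,5$, and conjectured the general answer. Dragnev and Musin \cite{DM} strengthened the characterization, proved the conjecture, and also determined the local minima, which we do not treat. For $N\leq 6$, all stationary configurations were enumerated by computer algebra in \cite{ABC}.

It is convenient to use the normalized squared distances
\[
\rho_{i,j}:=\frac{N-1}{2N}\,d_{i,j}=\frac{N-1}{N}\,(1-\x_i\cdot\x_j).
\]
In these terms the known force conditions (see \cite{DLT}) read as follows.

\begin{proposition}\label{force}
A stationary configuration satisfies $\x_1+\dots+\x_N=\mathbf{0}$ and
\begin{equation}\label{forceeq}
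\sum_{j\neq i}\Big(1-\frac{1}{\rho_{i,j}}\Big)(\x_j-\x_i)=\mathbf{0},\qquad i=1,\dots,N.
\end{equation}
\end{proposition}

\begin{proof}
Stationarity means that $\sum_{j\neq i}(\x_i-\x_j)/\rho_{i,j}=\lambda_i\x_i$ for some scalars $\lambda_i$. The inner product with $\x_i$ gives $\lambda_i=N$, and summing over $i$ then gives $\sum_i\x_i=\mathbf{0}$. Hence $\lambda_i\x_i=\sum_{j\neq i}(\x_i-\x_j)$, which yields \eqref{forceeq}.
\end{proof}

\begin{definition}[\cite{D}]
A configuration is \emph{degenerate} if its affine hull is not $\R^d$. Two vertices are \emph{mirror related} if each of the remaining vertices is equidistant from them.
\end{definition}

The first assertion of the next theorem is the characterization theorem \cite[Theorem 1.5]{D}. The second is an explicit form of the classification in \cite[Section 2]{DM}.

\begin{theorem}\label{characterization}
Let $N=d+2$. Every stationary configuration $\omega_N\subset\Sp^{d-1}$ has at least one of these properties:
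\begin{itemize}
\item[(a)] it is degenerate;
\item[(b)] all edges at some vertex have the same length;
\item[(c)] each vertex is mirror related to some other vertex.
\end{itemize}
More precisely, if $\omega_N$ is non-degenerate, then the indices split into sets $U,V,W$ with $k:=|U|\geq2$, $l:=|V|\geq2$ and $W$ possibly empty, such that for $n:=k+l$ and $i\neq j$,
\begin{equation}\label{distances}
\rho_{i,j}=\rho_{j,i}=
\begin{cases}
\frac{n-1}{n}\cdot\frac{k}{k-1}, & i,j\in U,\\[3pt]
\frac{n-1}{n}\cdot\frac{l}{l-1}, & i,j\in V,\\[3pt]
\frac{n-1}{n}, & i\in U,\ j\in V,\\[3pt]
1, & i\in W.
\end{cases}
\end{equation}
\end{theorem}

The proof in \cite{D} uses stereographic projection and a computation with $3\times3$ minors. The closest argument to ours is that of \cite{DM}, and we share its starting point. The rank-one relation \eqref{rankone} below is \cite[Lemma 3.2]{DM}, and for $W=\emptyset$ the sums \eqref{twosums} appear in an equivalent form in the proof of \cite[Lemma 3.4]{DM}. From there Dragnev and Musin construct an auxiliary rational function, prove a bound on its parameters by a sum-of-squares identity, and deduce that it is convex \cite[Theorem 3.3, Lemmas 3.4 and 3.5]{DM}. They treat the vertices of type (b) separately, by reducing the dimension.

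The new step here is to observe that \eqref{twosums} already exhibits a second affine dependence among the vertices. This removes the auxiliary function, the bound, the convexity argument and the reduction of dimension.

\begin{example}\label{twosimplexes}
For $k,l\geq2$ with $k+l=d+2$, let $\omega_{\{k,l\}}$ be the union of two regular simplexes with $k$ and $l$ vertices, inscribed in the unit spheres of the orthogonal summands of $\R^d=\R^{k-1}\oplus\R^{l-1}$. Its squared distances are $2k/(k-1)$, $2l/(l-1)$ and $2$, so it realizes \eqref{distances} with $W=\emptyset$. On $\Sp^2$ this is the triangular bipyramid. The only other possibility on $\Sp^2$ is $k=l=2$, $|W|=1$, which is a square pyramid.
\end{example}

Since \eqref{distances} covers all non-degenerate cases at once, a single comparison of products finds the optimum. The cases $d=4,5$ of the following theorem are \cite[Theorem 1.9]{D}, and the general case was first proved in \cite{DM}.

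\begin{theorem}\label{optimal}
Let $N=d+2$. Up to rotation, the only log-optimal $N$-point configuration on $\Sp^{d-1}$ is $\omega_{\{\lfloor N/2\rfloor,\lceil N/2\rceil\}}$. In particular, it is $\omega_{\{3,3\}}$ on $\Sp^3$ and $\omega_{\{3,4\}}$ on $\Sp^4$.
\end{theorem}

We add a supplement that is not needed for the two theorems above. Its case $r=2$ proves Theorem \ref{optimal} for even $d$ with no classification at all.

\begin{theorem}\label{bound}
If $N=d+r$ with $r\geq1$, then
\[
\mathcal{P}(N,d)\leq 2^{N(N-1)/2}\,(N/d)^{Nd/(2r)}.
\]
Equality holds if and only if $r$ divides $d$. In that case the log-optimal configurations are exactly the unions of $r$ mutually orthogonal regular simplexes centered at the origin, each with $N/r$ vertices.
\end{theorem}

Musin \cite[Section 4]{M} conjectured that for $2\leq r\leq d$ the local minima of the energy consist of $r$ mutually orthogonal regular simplexes. Theorem \ref{bound} confirms this for the global minima when $r$ divides $d$. The cases with $2<r<d$, beginning with three triangles on $\Sp^5$, appear to be new.

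Section 2 contains the proof of Theorem \ref{characterization}. Section 3 supplies two lemmas for the comparison of products, and Section 4 proves Theorems \ref{optimal} and \ref{bound}. None of the proofs relies on a cited result.

\section{Proof of the characterization theorem}

Recall that $u\in\R^N$ is an \emph{affine dependence} if $\sum_ju_j=0$ and $\sum_ju_j\x_j=\mathbf{0}$.

\begin{proof}[Proof of Theorem \ref{characterization}]
Let $\omega_N$ be non-degenerate. As $N=d+2$, its affine dependences are the multiples of one vector $a\neq0$. Since $\rho_{i,j}$ is an affine function of $\x_j$,
\begin{equation}\label{kernel}
\sum_j a_j\rho_{i,j}=0\qquad\text{for all } i.
\end{equation}
As in Radon's theorem, let $U$, $V$, $W$ be the sets of indices where $a$ is positive, negative and zero. Both $U$ and $V$ are nonempty. Neither is a singleton $\{i\}$, since the nonzero terms of \eqref{kernel} would then all have the same sign. Put $S:=U\cup V$, so that $|S|=n$.

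For each $i$, the coefficients of $\x_1,\dots,\x_N$ in \eqref{forceeq} form an affine dependence. Thus there is a scalar $b_i$ with $1-1/\rho_{i,j}=b_ia_j$ for all $j\neq i$. By symmetry $b_ia_j=b_ja_i$, so $b=\mu a$ for some $\mu\in\R$. Therefore
\begin{equation}\label{rankone}
\rho_{i,j}-1=\mu a_ia_j\rho_{i,j},\qquad i\neq j.
\end{equation}

Fix $i\in S$ and sum \eqref{rankone} over $j\in S\setminus\{i\}$, first with weights $1$ and then with weights $a_j/a_i$. Using \eqref{kernel}, $\rho_{i,i}=0$ and $\sum_{j\neq i}a_j=-a_i$, we get
\begin{equation}\label{twosums}
\sum_{j\in S}\rho_{i,j}=n-1,\qquad \sum_{j\in S}\mu a_j^2\rho_{i,j}=1,\qquad i\in S.
\end{equation}
Define $u_j:=1-(n-1)\mu a_j^2$ for $j\in S$, and $u_j:=0$ for $j\in W$. By \eqref{twosums},
\[
\sum_{j\in S}u_j\rho_{i,j}=0,\qquad i\in S.
\]
Adding these equations gives $(n-1)\sum_ju_j=0$. Adding them with weights $u_i$ gives $|\sum_ju_j\x_j|^2=(\sum_ju_j)^2=0$. So $u$ is an affine dependence, and $u=ta$ for some $t\in\R$. In other words, every nonzero $a_j$ is a root of
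\[
(n-1)\mu z^2+tz-1.
\]

This polynomial has at most two roots. Hence $a$ takes a single value $\alpha>0$ on $U$ and a single value $\beta<0$ on $V$. The product of the roots and the relation $k\alpha+l\beta=0$ give
\[
\mu\alpha\beta=-\frac{1}{n-1},\qquad \mu\alpha^2=\frac{l}{k(n-1)},\qquad \mu\beta^2=\frac{k}{l(n-1)}.
\]
Substituting in $1/\rho_{i,j}=1-\mu a_ia_j$ proves \eqref{distances}. If $W\neq\emptyset$, then (b) holds at any vertex indexed by $W$. If $W=\emptyset$, then (c) holds, because two vertices in the same class are mirror related and $k,l\geq2$.
\end{proof}

\section{Two auxiliary results}

The first lemma and the rotation that proves it come from the proof of \cite[Theorem 1.6]{D}.

\begin{lemma}\label{nondegenerate}
If $N>d$, every log-optimal configuration is non-degenerate.
\end{lemma}

\begin{proof}
Suppose that $\omega_N$ is log-optimal and degenerate. Its centroid is $\mathbf{0}$, so some unit vector $\mathbf{e}$ is orthogonal to all vertices. The space $\mathbf{e}^\perp$ contains at most $d$ equidistant points, so two adjacent edges differ in length, say $d_{1,3}\neq d_{2,3}$. Write $\x_1,\x_2$ as $\mathbf{m}\pm\mathbf{v}$, and replace them by the unit vectors $\mathbf{m}\pm|\mathbf{v}|\mathbf{e}$. This preserves $d_{1,2}$, and for $j\geq3$ it changes
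\[
d_{1,j}d_{2,j}=4(1-\mathbf{m}\cdot\x_j)^2-4(\mathbf{v}\cdot\x_j)^2
\]
into $4(1-\mathbf{m}\cdot\x_j)^2$. Since $\mathbf{v}\cdot\x_3\neq0$, the product $P$ increases, a contradiction.
\end{proof}

The second lemma is also used in \cite[Section 3]{D}.

\begin{lemma}\label{concave}
The function $L(x):=\frac{x(x-1)}{2}\log\frac{x}{x-1}$ is strictly concave for $x>1$.
\end{lemma}

\begin{proof}
Expanding the logarithm in powers of $1/x$ gives
\[
2L(x)=x-\frac12-\sum_{m\geq1}\frac{x^{-m}}{(m+1)(m+2)},
\]
and each $x^{-m}$ is strictly convex.
\end{proof}

\section{The log-optimal configurations}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $\omega_N$ be log-optimal. By Lemma \ref{nondegenerate} and Theorem \ref{characterization}, it satisfies \eqref{distances} for some $k,l$. For any configuration satisfying \eqref{distances},
\[
\log P-\binom N2\log\frac{2N}{N-1}=\sum_{i<j}\log\rho_{i,j}=L(k)+L(l)-L(k+l).
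\]
By Lemma \ref{concave}, the right-hand side is strictly increasing in $l$. Hence $k+l=N$, since otherwise $\omega_{\{k,N-k\}}$ would have a larger product. By the same lemma, $L(k)+L(N-k)$ is largest exactly when $k$ and $N-k$ differ by at most one. So $\omega_N$ has the same Gram matrix as $\omega_{\{\lfloor N/2\rfloor,\lceil N/2\rceil\}}$, and is its image under an orthogonal map. The map can be chosen to be a rotation, because $\omega_{\{k,l\}}$ is invariant under the reflection exchanging two vertices of one simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $\omega_N$ be log-optimal. The space of all $u\in\R^N$ with $\sum_ju_j\x_j=\mathbf{0}$ has dimension at least $r$, and contains $(1,\dots,1)$ by Proposition \ref{force}. Let $Q=(q_{i,j})$ be the orthogonal projection onto an $r$-dimensional subspace of it containing $(1,\dots,1)$, and put $t_i:=q_{i,i}\in[0,1]$. Then
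\[
\sum_jq_{i,j}=1,\qquad \sum_jq_{i,j}\x_j=\mathbf{0},\qquad \sum_{j\neq i}q_{i,j}^2=t_i-t_i^2,\qquad \sum_it_i=r.
\]
In particular, $|q_{i,j}|\leq1/2$ for $i\neq j$, and $\sum_{j\neq i}(1-q_{i,j})(1-\x_i\cdot\x_j)=N-1$ for every $i$. The arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\sum_{i\neq j}\log\frac{d_{i,j}}{2}\leq-\sum_{i\neq j}\log(1-q_{i,j})=\sum_{m\geq1}\frac1m\sum_{i\neq j}q_{i,j}^m,
\end{equation}
where the sums run over ordered pairs.

Since $|q_{i,j}|\leq\sqrt{t_it_j}$, for $m\geq2$ we have
\begin{equation}\label{powers}
q_{i,j}^m\leq\tfrac12\,q_{i,j}^2\,(t_i^{m-2}+t_j^{m-2}).
\end{equation}
Hence $\sum_{i\neq j}q_{i,j}^m\leq\sum_i(t_i^{m-1}-t_i^m)$, and for $m=1$ this holds with equality. So the right-hand side of \eqref{amgm} is at most $\sum_ih(t_i)$, where
\[
h(t):=\sum_{m\geq1}\frac{t^{m-1}-t^m}{m}=1-\sum_{m\geq1}\frac{t^m}{m(m+1)}.
\]
The function $h$ is strictly concave on $[0,1]$, and equals $\frac{1-t}{t}\log\frac1{1-t}$ on $(0,1)$. Therefore $\sum_ih(t_i)\leq Nh(r/N)=(Nd/r)\log(N/d)$, which proves the bound.

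Suppose that equality holds. Then every $t_i$ equals $t:=r/N$, and equality in \eqref{powers} for $m=3$ gives $q_{i,j}\in\{0,t\}$. Rows $i$ and $j$ of $Q$ are at squared distance $2t-2q_{i,j}$, so $q_{i,j}=t$ defines an equivalence relation. The rows sum to $1$, so each class has $s:=N/r$ elements, and $r$ divides $d$. Equality in \eqref{amgm} gives $(1-q_{i,j})(1-\x_i\cdot\x_j)=1$ for $i\neq j$. Thus $\x_i\cdot\x_j$ is $-1/(s-1)$ within a class and $0$ between classes, as claimed. Conversely, if $r$ divides $d$, then $r$ such simplexes fit in dimension $r(s-1)=d$. Their product is $2^{N(N-1)/2}(s/(s-1))^{rs(s-1)/2}$, which equals the bound.
\end{proof}

\end{document}
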